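\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, url}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[2]{\{ #1 : #2 \}}
\newcommand{\genset}[1]{\langle #1 \rangle}
\newcommand{\fin}{\mathfrak{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\title{Short Proofs for the Bergman-Shelah Preorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For sets $U$ and $V$ of mappings of $\nat$, let $U\preccurlyeq V$ mean that every element of $U$ is a product of elements of $V$ and of some fixed countable set. Mesyan, Mitchell, Morayne, and P\'eresse proved that the Continuum Hypothesis is equivalent to the existence of a semigroup that is equivalent to $\nat^\nat$ under this preorder, as are all of its uncountable subsemigroups. We prove their theorem in a few lines, with no auxiliary results, by writing down a suitable semigroup of retractions.

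We also give short proofs of the other four theorems in their paper. Two of them follow from an embedding of $\mathcal{P}(\nat)/\mathrm{fin}$ into the preorder on closed subsemigroups.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $\nat=\{0,1,2,\ldots\}$, and let $\nat^\nat$ be the semigroup of mappings $\nat\to\nat$, composed from right to left, with identity $1_\nat$. For $U,V\subseteq\nat^\nat$, the notation $U\preccurlyeq V$ means that $U\subseteq\genset{V,C}$ for some countable $C\subseteq \nat^\nat$, where $\genset{V,C}$ is the semigroup generated by $V\cup C$. If $U\preccurlyeq V\preccurlyeq U$, then we write $U\approx V$. Counting words shows that $U\preccurlyeq V$ implies $|U|\leq\max\{|V|,\aleph_0\}$. In particular, $U\approx\{1_\nat\}$ exactly when $U$ is countable.

Topological terms refer to the product topology on $\nat^\nat$, with $\nat$ discrete. Composition is continuous in this topology. We write $\C=\{0,1\}^\nat$ for the Cantor set, $\fin_n$ for the set of mappings with at most $n$ values, and $\fin$ for the ideal of mappings with finite image.

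The model for $\preccurlyeq$ is a preorder of Bergman and Shelah \cite{BS}, which divides the closed subgroups of the symmetric group on $\nat$ into four classes. The semigroup version was studied in \cite{Mesyan} and \cite{MMPQ}, and then by Mesyan, Mitchell, Morayne, and P\'eresse \cite{MMMP}, whose principal result characterises the Continuum Hypothesis in terms of $\preccurlyeq$.

Our main purpose is to give a simpler proof of that characterisation (Theorem \ref{CH}). The proof in \cite{MMMP} has two stages. First, Banach's argument \cite{Banach} for a theorem of Sierpi\'nski \cite{Sierpinski} is used to place each countable set of mappings in a semigroup with two generators, one of them prescribed. A second construction then converts the resulting generators into elements of a semigroup with constant multiplication. We need neither stage. The definition of $\preccurlyeq$ allows countably many auxiliary mappings, and so a sequence of mappings can simply be stored side by side in a single mapping. If the sequence begins with $1_\nat$, then the storing mapping is a retraction onto a fixed set, and every set of such retractions is already a semigroup.

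The remaining sections, on which the proof of Theorem \ref{CH} does not depend, deal with the other four theorems of \cite{MMMP}. In Theorem \ref{below}, the Baire Category Theorem replaces a tree construction. In Theorem \ref{ad}, a single invariant replaces a case analysis of words. Theorem \ref{embed} gives an anti-chain of size $2^{\aleph_0}$, and ascending and descending chains of length $\aleph_1$, all consisting of closed subsemigroups of $\fin_2$. This strengthens \cite[Theorems 5.1 and 6.1]{MMMP}.

Theorem \ref{embed} also answers three questions from the introduction of \cite{MMMP}, for which we know of no earlier answers: infinite anti-chains exist, infinite descending chains exist, and exactly $2^{\aleph_0}$ classes contain closed subsemigroups. The other questions raised there, such as the total number of $\approx$-classes, are not considered here.

\section{The Continuum Hypothesis}

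In this section we prove the following result, which is \cite[Theorem 2.1]{MMMP}.

\begin{thm}\label{CH}
The statements below are equivalent:
\begin{itemize}
\item[(i)] $2^{\aleph_0}=\aleph_1$;
\item[(ii)] some subsemigroup $S$ of $\nat^\nat$ satisfies $S\approx\nat^\nat$, and each of its subsemigroups $T$ satisfies $T\approx\nat^\nat$ or $T\approx\{1_\nat\}$.
\end{itemize}
\end{thm}

From \cite{MMMP} we retain the idea that the $\alpha$th element of $S$ should encode the first $\alpha$ elements of $\nat^\nat$, and the counting argument for the converse. Storing mappings on disjoint copies of $\nat$ is a standard device; compare \cite{Banach} and \cite[Section 2]{Mesyan}.

\begin{proof}[Proof of Theorem \ref{CH}]
(i) $\Rightarrow$ (ii). Fix a bijection $(n,m)\mapsto[n,m]$ from $\nat\times\nat$ to $\nat$, and put $i_n(m)=[n,m]$ and $p([n,m])=m$. Let $\nat^\nat=\set{f_\alpha}{\alpha<\aleph_1}$, where $f_0=1_\nat$. For each $\alpha<\aleph_1$, list the countable set $\set{f_\beta}{\beta\leq\alpha}$ as $f_{\alpha,0},f_{\alpha,1},\ldots$, with repetitions allowed and $f_{\alpha,0}=1_\nat$. Define
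$$g_\alpha([n,m])=[0,f_{\alpha,n}(m)].$$
Every $g_\alpha$ maps $\nat$ into $\set{[0,m]}{m\in\nat}$ and fixes this set pointwise. Hence $g_\alpha g_\beta=g_\beta$, and so $S=\set{g_\alpha}{\alpha<\aleph_1}$ is a semigroup.

Let $T$ be $S$ or any uncountable subset of $S$. Given $\beta<\aleph_1$, there is $\alpha\geq\beta$ with $g_\alpha\in T$, and then, for some $n$,
$$f_\beta=f_{\alpha,n}=p\,g_\alpha\, i_n.$$
Thus $\nat^\nat=\genset{T,p,i_0,i_1,\ldots}$ and $T\approx\nat^\nat$. All other subsets of $S$ are countable, and so are equivalent to $\{1_\nat\}$.

\medskip

(ii) $\Rightarrow$ (i). Since $S\approx\nat^\nat$, it is uncountable. Any $\aleph_1$ of its elements generate a subsemigroup $T$ of cardinality $\aleph_1$. As $T\not\approx\{1_\nat\}$, we have $T\approx\nat^\nat$, and so $2^{\aleph_0}\leq|T|=\aleph_1$.
\end{proof}

The proof works equally well if $\preccurlyeq$ is defined using finite sets $C$. Indeed, if $s([n,m])=[n+1,m]$, then $i_n=s^ni_0$, and so the three mappings $p$, $s$, and $i_0$ suffice.

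\section{Closed semigroups and $\fin_2$}

The next result is \cite[Theorem 3.1]{MMMP}.

\begin{thm}\label{below}
For every closed subsemigroup $S$ of $\nat^\nat$ with $|S|=2^{\aleph_0}$, some closed subsemigroup $T$ of $\fin_2$ satisfies $|T|=2^{\aleph_0}$ and $T\preccurlyeq S$.
\end{thm}

We use two classical facts. Every uncountable Polish space contains a homeomorphic copy of $\C$, and so has cardinality $2^{\aleph_0}$ \cite[Corollary 6.5]{Kechris}. By the Baire Category Theorem, if a non-empty compact metrisable space is covered by countably many closed sets, then one of them has non-empty interior \cite[Theorem 8.4]{Kechris}.

As in \cite{MMMP}, the plan is to compose on the left with a single element of $\C$. The saving comes from asking only that the resulting set be uncountable.

\begin{lem}\label{colour}
If $K\subseteq\nat^\nat$ is homeomorphic to $\C$, then $fK=\set{fg}{g\in K}$ is uncountable for some $f\in\C$.
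\end{lem}

\begin{proof}
Suppose not. For $k\in\nat$, the pointwise minimum $\min(g,k)$ is determined by the finitely many mappings $\chi_a g$ with $a<k$, where $\chi_a\in\C$ is the indicator function of $\{a\}$. Hence $\set{\min(g,k)}{g\in K}$ is countable.

Let $V_0,V_1,\ldots$ be a base of non-empty open subsets of $K$. Each $V_i$ is uncountable, so for every $k$ it contains distinct $g,h$ with $\min(g,k)=\min(h,k)$. At any $n$ where $g$ and $h$ differ, both $g(n)$ and $h(n)$ are at least $k$. We can therefore choose recursively $g_i,h_i\in V_i$ and $n_i\in\nat$ so that the numbers
$$g_0(n_0),\ h_0(n_0),\ g_1(n_1),\ h_1(n_1),\ \ldots$$
are all distinct. Take $f\in\C$ with $f(g_i(n_i))=0$ and $f(h_i(n_i))=1$ for all $i$. The continuous map $g\mapsto fg$ is constant on no $V_i$, so its fibres in $K$ are closed and have empty interior. By assumption there are only countably many fibres, contrary to the Baire Category Theorem.
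\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Choose a copy $K$ of $\C$ in $S$, and let $f$ be given by Lemma \ref{colour}. Let $T\subseteq\C$ be the union of the sets $\tau fK$, where $\tau$ ranges over the four mappings $\{0,1\}\to\{0,1\}$. If $t,t'\in T$, then $tt'=(t|_{\{0,1\}})t'\in T$, and so $T$ is a subsemigroup of $\fin_2$. It is compact and uncountable, hence closed and of cardinality $2^{\aleph_0}$. Finally, $T\preccurlyeq S$, since $T$ lies in the semigroup generated by $S$ and the four mappings $\tau f$.
\end{proof}

\section{Almost disjoint families}

A family $\A$ of subsets of $\nat$ is \emph{almost disjoint} if any two distinct members have finite intersection. For $A\subseteq\nat$, let $s_A\in\nat^\nat$ fix the points of $A$ and send all other points to $0$, and let $S_\A=\set{s_A}{A\in\A}$. We prove \cite[Theorem 4.1]{MMMP}.

\begin{thm}\label{ad}
Let $\A$ be almost disjoint with $|\A|=2^{\aleph_0}$, and let $F$ be $\fin$ or $\fin_n$ for some $n\geq2$. Then $S_\A\not\preccurlyeq F$ and $F\not\preccurlyeq S_\A$.
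\end{thm}

For $U\subseteq\nat^\nat$ and $J\subseteq\nat$, let $U|_J$ be the set of restrictions to $J$ of elements of $U$. Call $U$ \emph{thin} if every infinite $I\subseteq\nat$ has an infinite subset $J$ such that $U|_J$ is countable. Countable sets and subsets of thin sets are thin, while $\fin_2$ is not. Restriction to well-chosen infinite sets is also the basis of \cite[Lemmas 4.2 and 6.2]{MMMP}; the point of the definition is that products can be handled two factors at a time.

\begin{lem}\label{thin}
Countable unions and finite products of thin sets are thin. Hence if $V$ is thin and $U\preccurlyeq V$, then $U$ is thin.
\end{lem}

\begin{proof}
Let $I\subseteq\nat$ be infinite. If $U_0,U_1,\ldots$ are thin, choose infinite sets $I\supseteq J_0\supseteq J_1\supseteq\cdots$ with each $U_k|_{J_k}$ countable. Form $J$ by picking distinct points, one from each $J_k$. Then $J\setminus J_k$ is finite, and so $U_k|_J$ is countable, for every $k$. Thus $\bigcup_k U_k$ is thin.

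Next, let $U$ be thin and let $v\in\nat^\nat$. If $v(I)$ is finite, then $(Uv)|_I$ is countable. Otherwise, choose an infinite $H\subseteq v(I)$ with $U|_H$ countable; then $Uv$ has countably many restrictions to the infinite set $I\cap v^{-1}(H)$. Thus $Uv$ is thin.

If $V$ is also thin, choose an infinite $J\subseteq I$ and a countable $V_0\subseteq V$ with $V|_J=V_0|_J$. By the previous two paragraphs, $UV_0$ is thin, so $(UV)|_{J'}=(UV_0)|_{J'}$ is countable for some infinite $J'\subseteq J$. Thus $UV$ is thin.

The last assertion follows because $\genset{V,C}=\bigcup_{n\geq1}(V\cup C)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ad}]
Since $\fin$ is an ideal, $\genset{\fin,C}\setminus\fin$ is countable for every countable $C$. But $S_\A\setminus\fin$ is uncountable, and so $S_\A\not\preccurlyeq F$.

Given an infinite $I\subseteq\nat$, put $J=I\cap A$ for some $A\in\A$ making this set infinite, or $J=I$ if there is no such $A$. Then $J\cap B$ is finite for all but at most one $B\in\A$. As $J\cap B$ determines $s_B|_J$, the set $S_\A|_J$ is countable. So $S_\A$ is thin, whereas $F\supseteq\fin_2$ is not, and Lemma \ref{thin} gives $F\not\preccurlyeq S_\A$.
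\end{proof}

\section{Chains and anti-chains}

In \cite{MMMP}, finite anti-chains and a chain of length $\aleph_1$ are obtained by unrelated constructions. Both can be read off from the following theorem.

\begin{thm}\label{embed}
There are closed subsemigroups $R_L$ of $\fin_2$, indexed by the subsets $L$ of $\{4,5,\ldots\}$, such that $R_L\preccurlyeq R_M$ if and only if $L\setminus M$ is finite.
\end{thm}

The construction exploits the familiar fact that a cycle contains no cycle of a different length. Let $X$ be the compact space $\prod_{n\geq4}\Z_n$, where $\Z_n=\Z/n\Z$. A \emph{stem of level $n$} is an element $t$ of $\prod_{4\leq i<n}\Z_i$, and $X_t$ denotes the set of points of $X$ extending $t$. The \emph{arcs of level $n$} are the clopen sets
$$D(t,j)=\set{x\in X_t}{x(n)\in\{j,j+1\}},$$
where $t$ has level $n$ and $j\in\Z_n$. Distinct pairs $(t,j)$ give distinct arcs. Let $\Omega$ consist of the arcs together with $\emptyset$ and $X$. Two members of $\Omega$ \emph{cross} if they intersect and neither contains the other.

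\begin{lem}\label{cycles}
In the graph on $\Omega$ whose edges are the crossing pairs, every cycle of length $n$ consists of arcs of level $n$.
\end{lem}

\begin{proof}
The sets $\emptyset$ and $X$ cross nothing. If neither of the stems $s,t$ extends the other, then $D(s,k)$ and $D(t,j)$ are disjoint. If $s$ properly extends $t$, then $X_s$, and hence $D(s,k)$, is contained in $D(t,j)$ or disjoint from it. Finally, $D(t,k)$ crosses $D(t,j)$ exactly when $k=j\pm1$. So the arcs with a given stem of level $m$ form a component of the graph, and this component is a cycle of length $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Identify the countably infinite set $\Omega$ with $\nat$ so that $\emptyset$ is $0$ and $X$ is $1$. Let $\Omega_L$ consist of $X$ and the arcs with level in $L$. For $x\in X$, define
$$r_{L,x}(D)=\begin{cases}1&\text{if }x\in D\text{ and }D\in\Omega_L\\ 0&\text{otherwise,}\end{cases}$$
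and put $R_L=\set{r_{L,x}}{x\in X}$. Each $r_{L,x}$ is a retraction onto $\{0,1\}$, so $R_L$ is a subsemigroup of $\fin_2$. Since $x\mapsto r_{L,x}$ is continuous, $R_L$ is compact and hence closed.

\medskip

($\Leftarrow$) Put $c_x(D)=D$ if $D\in\Omega_L\cap\Omega_M$, and $c_x(D)=r_{L,x}(D)$ otherwise. Then $r_{L,x}=r_{M,x}c_x$. The mapping $c_x$ depends only on which members of the finite set $\Omega_L\setminus\Omega_M$ contain $x$. So there are only finitely many mappings $c_x$, and $R_L\preccurlyeq R_M$.

\medskip

($\Rightarrow$) Suppose that $R_L\subseteq\genset{R_M,C}$, where $C$ is a countable submonoid of $\nat^\nat$. We may assume that $L$ is infinite, in which case $x\mapsto r_{L,x}$ is injective. Splitting a word at its rightmost factor from $R_M$, as in \cite[Section 5]{Mesyan}, we see that every element of $\genset{R_M,C}\setminus C$ lies in $hR_Mc$ for some $c\in C$ and $h:\{0,1\}\to\nat$. Hence $X$ is covered by countably many points and the countably many closed sets
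$$Y_{h,c}=\set{x\in X}{r_{L,x}\in hR_Mc}.$$
As $X$ has no isolated points, the Baire Category Theorem shows that some $Y_{h,c}$ has non-empty interior. Thus for all sufficiently large $n\in L$ there is a stem $t$ of level $n$ with $X_t\subseteq Y_{h,c}$. It suffices to show that every such $n$ belongs to $M$.

Write $D_j=D(t,j)$ and $E_j=c(D_j)\in\Omega$ for $j\in\Z_n$. For each $x\in X_t$ there is $y\in X$ such that
$$r_{L,x}(D_j)=h\big(r_{M,y}(E_j)\big)\qquad\text{for all }j\in\Z_n.$$
Since the $D_j$ are distinct subsets of $X_t$ belonging to $\Omega_L$, the $E_j$ are distinct. Since $n\geq4$, the pair $\big(r_{L,x}(D_j),r_{L,x}(D_{j+1})\big)$ takes four different values as $x$ ranges over $X_t$. So $\big(r_{M,y}(E_j),r_{M,y}(E_{j+1})\big)$ takes all four values in $\{0,1\}^2$ as $y$ ranges over $X$. It follows that $E_j$ and $E_{j+1}$ belong to $\Omega_M$ and cross. Therefore the $E_j$ form a cycle of length $n$ in $\Omega_M$, and $n\in M$ by Lemma \ref{cycles}.
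\end{proof}

\begin{cor}
The closed subsemigroups of $\fin_2$ include an anti-chain of size $2^{\aleph_0}$, and strictly ascending and strictly descending chains of length $\aleph_1$, under $\preccurlyeq$. Exactly $2^{\aleph_0}$ of the $\approx$-classes contain a closed subsemigroup of $\nat^\nat$.
\end{cor}

\begin{proof}
Applying Theorem \ref{embed} to an almost disjoint family of $2^{\aleph_0}$ infinite sets \cite[Chapter II, Theorem 1.3]{Kunen} gives the anti-chain. Since $\nat^\nat$ has only $2^{\aleph_0}$ closed subsets, the last assertion follows.

For the chains, choose infinite sets $L_\alpha\subseteq\{4,5,\ldots\}$, for $\alpha<\aleph_1$, such that $L_\alpha\setminus L_\beta$ is finite and $L_\beta\setminus L_\alpha$ is infinite whenever $\beta<\alpha$. This can be done recursively. At stage $\alpha$, the countably many earlier sets have all finite intersections infinite, so diagonalising gives an infinite set contained in each of them up to finitely many points; let $L_\alpha$ consist of every second element of this set. The sets $L_\alpha$ give the descending chain, and their complements in $\{4,5,\ldots\}$ give the ascending one.
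\end{proof}

\end{document}
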